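# A short proof of the Schwarz lemma in calibrated geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broder, Iliashenko and Madnick proved a Schwarz lemma for Smith immersions and weakly conformal $k$-harmonic maps, and deduced that negative $\phi$-sectional curvature implies hyperbolicity. We give a short proof with the same constants, using neither a Bochner formula nor a maximum principle at infinity. The Gauss equation and one integration by parts show that if the Schwarz inequality fails at a single point, then large balls in the domain have volume at least $e^{cR^2}$. The lower Ricci bound on the domain can therefore be weakened to a volume growth condition. In dimensions $k\ge4$, the exponent $2$ in that condition is optimal.

## 1. Introduction

Manifolds are connected and without boundary, maps are smooth, and $k\ge2$. We write $\Delta=\operatorname{div}\nabla$, and $|df|$ is the Hilbert–Schmidt norm.

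A map $f:(\Sigma^k,g)\to(X,g_X)$ is *weakly conformal* if $f^*g_X=\lambda^2g$ for a function $\lambda\ge0$. In that case $|df|^2=k\lambda^2$. The map is *$k$-harmonic* if $\operatorname{div}(|df|^{k-2}df)=0$.

A *calibration* on $X$ is a closed $k$-form $\phi$ of comass one. A *$\phi$-plane* is an oriented $k$-plane on which $\phi$ restricts to the volume form. For oriented $\Sigma$, a *Smith immersion* is a weakly conformal map with $f^*\phi=\lambda^k\mathrm{vol}_g$. Its differential is allowed to vanish.

For a $k$-plane $\xi\subset T_xX$ with orthonormal basis $e_1,\dots,e_k$, put
$$
\sigma(\xi)=\sum_{i\ne j}\mathrm{Sec}_X(e_i\wedge e_j).
$$
The *$\phi$-sectional curvature* $\mathrm{Sec}^\phi$ is the restriction of $\sigma$ to $\phi$-planes.

**Theorem 1 (Schwarz lemma).** *Let $(\Sigma^k,g)$ be complete, with $\mathrm{Scal}_g\ge-S$ for some $S\ge0$. Assume that its Ricci curvature is bounded below or, more generally, that*
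$$
\liminf_{R\to\infty}\frac{\log\mathrm{Vol}\,B_R(o)}{R^2}=0\qquad\text{for some }o\in\Sigma. \tag{V}
$$
*Let $f:\Sigma\to X$ be a map.*

*(a) If $f$ is weakly conformal and $k$-harmonic, and $\mathrm{Sec}_X\le-B<0$, then*
$$
|df|^2\le\frac{S}{(k-1)B},\qquad \mathrm{dist}_X(f(x),f(y))\le\sqrt{\frac{S}{k(k-1)B}}\;\mathrm{dist}_\Sigma(x,y).
$$

*(b) If $f$ is a Smith immersion and $\mathrm{Sec}^\phi\le-A<0$, then*
$$
|df|^2\le\frac{kS}{A},\qquad \mathrm{dist}_X(f(x),f(y))\le\sqrt{\frac SA}\;\mathrm{dist}_\Sigma(x,y).
$$

With the Ricci hypothesis, this is Theorem 1.3 of Broder–Iliashenko–Madnick [BIM]. We prove it in §2. In §3 we deduce their hyperbolicity results, Theorems 1.2 and 1.4. Their Theorems 1.1 and 1.5, on Euclidean domains, are independent of the Schwarz lemma and are not treated here.

### Previous work

To my knowledge, the only proof in the literature is that of [BIM, §4.2]. It derives a Bochner formula for $|df|^{2k}$, which requires computing the contribution of the tension field, since $f$ need not be harmonic. It then applies Yau's maximum principle [Y2] to $(1+|df|^{2k})^{-a}$, first to show that $|df|$ is bounded and then to obtain the constant. The later Schwarz lemma of [IKM] is a different, local statement with no curvature hypothesis.

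Several related results and ideas are known.

- Comparing the curvatures of two conformal metrics is Ahlfors' idea [A]. For scalar curvature versions in equal dimensions, see Yau [Y1] and Cheung–Leung [CL].
- Both classes of maps in Theorem 1 are minimal immersions off their critical sets [HL, Tu]. Iliashenko [I] combines this with the Gauss equation to study critical points.
- Integral estimates under volume growth hypotheses were developed by Takegoshi [Tg] and Pigola–Rigoli–Setti [PRS]. I take from this line of work the idea of using an exponent comparable to $R^2$. Theorem B of [PRS] bounds solutions of a much wider class of differential inequalities, and needs only that the lower limit in (V) be finite. Its proof again has two stages: boundedness, then a weak maximum principle at infinity.

### What is new

The main contribution is the proof. We record one inequality for all large powers $u^p$ of $u=\lambda^2$, with a coefficient growing linearly in $p$. Testing it against a matching power of a linear cutoff gives the sharp constant directly. This removes the Bochner computation, the maximum principle at infinity, and the separate boundedness argument. It also needs no second derivatives of the distance function, and hence no barrier argument at the cut locus.

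The extension of the theorem of [BIM] to condition (V) comes at no extra cost. In §4 we show that its exponent cannot be increased.

None of the results listed above is assumed. Besides Stokes' theorem and the first variation of volume, the proof uses three textbook facts; see [L, Chapters 7, 8 and 11].

**Gauss equation.** For an isometric immersion of $(\Omega^k,h)$ into $X$, with tangent plane $\xi$, second fundamental form $\mathrm{II}$ and mean curvature $H=\operatorname{tr}_h\mathrm{II}$,
$$
\mathrm{Scal}_h=\sigma(\xi)+|H|^2-|\mathrm{II}|^2. \tag{G}
$$

**Conformal change.** If $h=ug$ with $u>0$, then, with derivatives taken in $g$,
$$
\mathrm{Scal}_g-u\,\mathrm{Scal}_h=(k-1)\Big(\Delta\log u+\frac{k-2}{4}|\nabla\log u|^2\Big). \tag{C}
$$

**Bishop's inequality.** On a complete manifold with Ricci curvature bounded below, $\mathrm{Vol}\,B_R\le Ce^{CR}$ for some constant $C$.

Bishop's inequality serves only to show that the Ricci hypothesis implies (V). Condition (V) does not depend on the centre, since $B_R(o')\subset B_{R+\mathrm{dist}(o,o')}(o)$.

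## 2. Proof of Theorem 1

In case (a), put $A=k(k-1)B$. In both cases, put
$$
u=\lambda^2=\frac{|df|^2}{k},\qquad s=\frac SA,\qquad \alpha=\frac{A}{k-1}.
$$
The function $u$ is smooth on all of $\Sigma$. It suffices to prove $u\le s$. This is the asserted bound on $|df|^2$, and the distance bound follows by integrating along curves.

### Step 1. The pointwise inequality

On $\Omega=\{u>0\}$, the map $f$ is an isometric immersion for the metric $h=ug$. We check that it is minimal.

In case (a), the identity $\sqrt{\det h}\;h^{ij}=u^{k/2-1}\sqrt{\det g}\;g^{ij}$ gives
$$
H=\operatorname{div}_h df=u^{-k/2}\operatorname{div}_g\big(u^{k/2-1}df\big)=0.
$$

In case (b), $f^*\phi=\mathrm{vol}_h$, so the tangent planes are $\phi$-planes. If $f_t$ is a variation supported in the interior of a closed coordinate ball $D\subset\Omega$, the comass bound and Stokes' theorem give
$$
\mathrm{Vol}(f_t|_D)\ge\int_Df_t^*\phi=\int_Df^*\phi=\mathrm{Vol}(f|_D).
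$$
Hence $H=0$ here too.

In both cases $\sigma\le-A$ on the tangent planes of $f$, so $\mathrm{Scal}_h\le-A$ by (G). By (C), for every integer $p\ge k$,
$$
\Delta(u^p)=p\,u^p\big(\Delta\log u+p|\nabla\log u|^2\big)\ge p\,u^p\,\frac{Au-S}{k-1}\qquad\text{on }\Omega.
$$
At a zero of $u$, the smooth function $u^p$ has a minimum, so its Laplacian is nonnegative there. Therefore
$$
\Delta(u^p)\ge p\alpha\,(u-s)\,u^p\qquad\text{on all of }\Sigma. \tag{1}
$$

### Step 2. One integration by parts

For $w$ smooth and $\eta$ Lipschitz with compact support,
$$
\int\eta^2w\,\Delta w=\int w^2|\nabla\eta|^2-\int|\nabla(\eta w)|^2\le\int w^2|\nabla\eta|^2. \tag{2}
$$
Fix $o\in\Sigma$ and $R>0$, and set
$$
\chi=\max\Big\{1-\frac{\mathrm{dist}(o,\cdot)}{R},\,0\Big\},\qquad F=\chi^2u.
$$
By completeness, $\chi$ has compact support. Take $w=u^p$ and $\eta=\chi^{2p+1}$. Using (1) and $\chi\le1$ for the first estimate below, and $|\nabla\eta|\le3p\chi^{2p}/R$ almost everywhere for the second, we get
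$$
\eta^2w\,\Delta w\ge p\alpha\,F^{2p}(F-s),\qquad w^2|\nabla\eta|^2\le\frac{9p^2}{R^2}F^{2p}.
$$
Thus (2) gives
$$
\int_{B_R(o)}F^{2p}\Big(F-s-\frac{9p}{\alpha R^2}\Big)\le0. \tag{3}
$$

### Step 3. Choice of the exponent

Suppose that $u(o)>s$ at some point $o$. Choose $s<a<b<u(o)$, and a small ball $U$ about $o$ with $\inf_Uu>b$. Put
$$
\delta=\frac{\alpha(a-s)}{9},\qquad p=\lfloor\delta R^2\rfloor.
$$
For all large $R$ we have $p\ge k$ and $F\ge b$ on $U$, and (3) gives
$$
\int_{B_R(o)}F^{2p}(F-a)\le0.
$$
The integrand is at least $(b-a)b^{2p}$ on $U$. It is at least $-a^{2p+1}$ everywhere, because it is negative only where $0<F<a$. Hence
$$
(b-a)\,b^{2p}\,\mathrm{Vol}\,U\le a^{2p+1}\,\mathrm{Vol}\,B_R(o).
$$
Taking logarithms,
$$
\liminf_{R\to\infty}\frac{\log\mathrm{Vol}\,B_R(o)}{R^2}\ge2\delta\log\frac ba>0.
$$
This contradicts (V), so $u\le s$. ∎

## 3. Hyperbolicity

We recall the definitions from [BIM]. Give the unit ball $\mathbb B^k\subset\mathbb R^k$ the Poincaré metric $(1-|z|^2)^{-2}|dz|^2$, of curvature $-4$. For $v\in T_xX$, let $\mathcal K(v)\in[0,\infty]$ be the infimum of those $a>0$ for which some Smith immersion $f:\mathbb B^k\to X$ and some unit vector $e$ satisfy $f(0)=x$ and $df_0(e)=v/a$.

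- $X$ is *$\phi$-hyperbolic* if every Smith immersion from flat $\mathbb R^k$ to $X$ is constant.
- $X$ is *$R_\phi$-hyperbolic* if each point has a neighbourhood on which $\mathcal K(v)\ge c|v|$ for some $c>0$.
- When $\mathcal K$ is upper semicontinuous, let $d_\phi(x,y)=\inf_\gamma\int\mathcal K(\gamma')\,dt$, over piecewise smooth paths from $x$ to $y$. Then $X$ is *$K_\phi$-hyperbolic* if $d_\phi(x,y)>0$ whenever $x\ne y$.

**Theorem 2** ([BIM, Theorems 1.2 and 1.4]). *For every calibrated manifold $(X,g_X,\phi)$,*
$$
\mathrm{Sec}^\phi\le-A<0\ \Longrightarrow\ R_\phi\text{-hyperbolic}\ \Longrightarrow\ \phi\text{-hyperbolic}.
$$
*If $\mathcal K$ is upper semicontinuous, then also*
$$
R_\phi\text{-hyperbolic}\ \Longrightarrow\ K_\phi\text{-hyperbolic}\ \Longrightarrow\ \phi\text{-hyperbolic}.
$$

The deduction from Theorem 1 is the standard one, as in [BIM, IKM]. We include it for completeness.

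*Proof.* The Poincaré ball has scalar curvature $-4k(k-1)$ and exponential volume growth. If $\mathrm{Sec}^\phi\le-A$, Theorem 1(b) gives $\lambda^2\le4k(k-1)/A$ for every Smith immersion $\mathbb B^k\to X$. Since $df_0(e)=v/a$ implies $|v|=a\lambda(0)$, we obtain
$$
\mathcal K(v)\ge\sqrt{\frac{A}{4k(k-1)}}\;|v|.
$$
So $X$ is $R_\phi$-hyperbolic.

Now let $X$ be any calibrated manifold and $f:\mathbb R^k\to X$ a Smith immersion. For $y\in\mathbb R^k$ and $t>0$, the map $z\mapsto f(y+tz)$ is a Smith immersion of $\mathbb B^k$, with conformal factor $t(1-|z|^2)\lambda(y+tz)$. Thus $\mathcal K(df_y(v))\le|v|/t$ for all $t>0$, so $\mathcal K\circ df=0$.

If $X$ is $R_\phi$-hyperbolic, this forces $df=0$. If $X$ is $K_\phi$-hyperbolic, integrating along the image of a segment gives $d_\phi(f(y),f(y'))=0$ for all $y,y'$. In either case $f$ is constant.

Finally, let $X$ be $R_\phi$-hyperbolic and $x\ne y$. Choose $0<r<\mathrm{dist}_X(x,y)$ and $c>0$ with $\mathcal K\ge c|\cdot|$ on $B_r(x)$. Every path from $x$ to $y$ has length at least $r$ inside this ball, so $d_\phi(x,y)\ge cr>0$. ∎

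The volume of hyperbolic balls is explicit, so this proof of Theorem 2 uses no comparison theorem at all.

## 4. The exponent in (V) is optimal

This section is not needed for the proofs above. It uses the standard fact that a sufficiently fast-growing warped product carries a bounded function with Laplacian $1$ (compare [Gr]). A shrinking sphere factor keeps the scalar curvature bounded.

**Proposition 3.** *For every $k\ge4$ and $\varepsilon>0$, there is a complete $(\Sigma^k,g)$ with bounded scalar curvature and $\log\mathrm{Vol}\,B_R=O(R^{2+\varepsilon})$ for which the conclusion of Theorem 1(b) fails.*

*Proof.* Put $m=1+\varepsilon$. Choose smooth, positive, even functions $\rho,\beta$ on $\mathbb R$ such that, for large $t$,
$$
\rho^{-2}=t^{2m}-mt^{m-1},\qquad \beta=\exp\frac{t^{m+1}}{m+1}.
$$
On $\Sigma=\mathbb R\times S^2\times S^1\times T^{k-4}$, take the complete metric
$$
g=dt^2+\rho(t)^2g_{S^2}+\beta(t)^2d\theta^2+g_{\rm flat}.
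$$
Its volume density is $W=\rho^2\beta$, so $\log\mathrm{Vol}\,B_R=O(R^{2+\varepsilon})$. Its scalar curvature is
$$
\mathrm{Scal}_g=\frac2{\rho^2}-2\frac{\beta''}{\beta}-4\frac{\rho'\beta'}{\rho\beta}-4\frac{\rho''}{\rho}-2\Big(\frac{\rho'}{\rho}\Big)^2.
$$
As $t\to\infty$, we have $\beta'/\beta=t^m$, $\rho'/\rho=-m/t+O(t^{-m-2})$ and $\rho''/\rho=O(t^{-2})$. Therefore
$$
\mathrm{Scal}_g=2(t^{2m}-mt^{m-1})-2(t^{2m}+mt^{m-1})+4mt^{m-1}+O(t^{-2})=O(t^{-2}).
$$
By evenness, $|\mathrm{Scal}_g|\le S$ on $\Sigma$ for some $S$.

Let $\psi(t)$ be a primitive of $W(t)^{-1}\int_0^tW$. Then $\psi$ is even and $\Delta\psi=(W\psi')'/W=1$. As $t\to\infty$, we have $t^{-m}W\to\infty$ and $(t^{-m}W)'\sim W$, so l'Hôpital's rule gives $\psi'\sim t^{-m}$. Since $m>1$, the function $\psi$ is bounded. Normalise it by $\sup\psi=0$.

Choose any $A>S$, and put
$$
u=\exp\Big(\frac{S+A}{k-1}\,\psi\Big)\le1,\qquad h=ug.
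$$
By (C), $u\,\mathrm{Scal}_h\le S-(S+A)=-A$, and hence $\mathrm{Scal}_h\le-A$. The identity map $(\Sigma,g)\to(\Sigma,h)$ is a Smith immersion for the calibration $\phi=\mathrm{vol}_h$, and $\mathrm{Sec}^\phi=\mathrm{Scal}_h\le-A$. However, $\sup|df|^2=k>kS/A$. ∎
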